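\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\title{Discretization error of stochastic integrals for general semimartingales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assu}[thm]{Condition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\e}{\epsilon}
\newcommand{\qv}[1]{\langle #1\rangle}
\newcommand{\fin}{\hfill////\par\medskip}

\begin{document}
\maketitle
\begin{abstract}
A stable limit theorem is proved for the error of discretizing a stochastic
integral along general stopping times. The integrand and the integrator are
arbitrary multidimensional semimartingales, possibly with jumps. The best
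constant in the trade-off between the error and the number of steps is
determined, and it is attained for every integrand and every locally square-integrable integrator. In dimension one the lower bound holds
for all schemes with vanishing error. In higher dimensions it needs one of two further hypotheses,
and examples show that they cannot be dropped.
\end{abstract}

\section{Introduction}
Let $X$ and $Y$ be $\R^d$-valued semimartingales on $[0,T]$, and let $X^n$ be
step processes which are rebalanced at stopping times $\tau^n_j$. This article
is concerned with the error
\begin{equation}\label{defz}
Z^n_t=\int_0^t (X_{s-}-X^n_{s-})^\top \mathrm{d}Y_s .
\end{equation}
We ask for its asymptotic law, and for its smallest possible size given the
number $N^n_T$ of rebalancing times.

The equidistant case goes back to Rootz\'en~\cite{Ro}. Jumps were
treated in that case by Jacod and Protter~\cite{JP} and by Tankov and
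Voltchkova~\cite{TV}; see Hirokane~\cite{Hi} for recent work on
time-integrated errors. Fukasawa~\cite{F11} proved a central limit theorem for
general stopping times when $X$ and $Y$ are continuous and one-dimensional. He
derived sharp lower bounds for the asymptotic conditional variance, and
left the discontinuous case open. Multidimensional limit theorems for
continuous It\^o processes were given by Lindberg and Rootz\'en~\cite{LR} and
by Gobet and Stazhynski~\cite{GS2}.

As for efficiency, Fukasawa~\cite{F14} gave sharp bounds in mean for $d=1$.
There $Y$ may jump, but $X$ is continuous,
$\mathrm{d}\qv{Y}/\mathrm{d}\qv{X}$ is positive and continuous, and the schemes
satisfy a uniform integrability condition. Gobet and Landon~\cite{GL} found the
multidimensional constant and the optimality of exit times from ellipsoids,
for continuous It\^o processes with regular coefficients and an admissible class
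of Riemann sums. Gobet and Stazhynski~\cite{GS1} admitted degenerate Brownian
semimartingales. Cai, Rosenbaum and Tankov~\cite{CRT} proved lower bounds for
arbitrary strategies and more general costs when $X$ is a continuous It\^o
process with continuous nondegenerate coefficients. Rosenbaum and
Tankov~\cite{RT} treated pure jump models, where the rate is different.

Here we remove the structural assumptions on $X$ and $Y$.
Theorem~\ref{clt} is a central limit theorem for arbitrary semimartingales,
including those with singular characteristics or predictable jumps. Its hypotheses are a Lindeberg
condition and a law of large numbers for $X-X^n$. Theorem~\ref{cont} recovers
the main theorem of \cite{F11} with two of its hypotheses deleted.
Theorems~\ref{lower} and \ref{eff} give the lower bound and attain it.
As a special case, for \emph{any} two real square-integrable martingales,
\begin{equation}\label{head}
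\lim_{n\to\infty} n\inf\bigl\{E[\qv{Z}_T];\ E[N_T]\le n\bigr\}
=\frac16\Bigl(E\int_0^T\sqrt{\mathrm{d}\qv{X^c}\,\mathrm{d}\qv{Y}}\Bigr)^2 ,
\end{equation}
where the infimum is over all schemes and $X^c$ is the continuous martingale part
of $X$. The only cost considered is the number of steps; the bound of
\cite{F11} for linear costs is not extended.

Several ideas are borrowed. Occupation measures of the tracking error, tested by
It\^o's formula, are used in \cite{CRT}. The matrix equation (\ref{ric})
and the ellipsoids come from \cite{GL}. The quartic function in
Lemma~\ref{test} is known from portfolio choice with fixed costs \cite{AMS}.
Random marks at jump times are familiar from \cite{JP,TV}.

Section~2 contains the limit theorems and the lower bound. Section~3 constructs
effective schemes, and Section~4 proves (\ref{head}). Auxiliary results are
collected in two appendices.

\section{Central limit theorem}
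\subsection{Notation and conditions}
Let $(\Omega,\F,\{\F_t\},P)$ satisfy the usual conditions and let $T<\infty$.
The c\`adl\`ag semimartingales $X$ and $Y$ are taken constant after $T$.
Stieltjes and stochastic integrals are written $H\cdot A$, a scalar product being
understood for vectors. Limits of random variables are in probability unless
stated otherwise, and ``ucp'' means uniformly on $[0,T]$ in probability.
We refer to \cite{JS} for stable convergence and for the general theory.

\begin{defn}
A \emph{scheme} is a process $\hat X$ equal to $h_j$ on $[\tau_j,\tau_{j+1})$.
Here $0=\tau_0<\tau_1<\cdots$ are stopping times, strictly increasing while
finite, with $\tau_j\to\infty$, and $h_j$ is $\F_{\tau_j}$-measurable.
It is a \emph{Riemann scheme} if $h_j=X_{\tau_j}$. We put
$N_t=\max\{j;\tau_j\le t\}$.
\end{defn}

A \emph{clock} is a predictable increasing process $C$ with $C_0=0$ such that
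$\qv{X^c}=a\cdot C$ and the characteristics of $Y$, with truncation
$y1_{\{|y|\le1\}}$, are $(b\cdot C,\ c\cdot C,\ F_t(\mathrm{d}y)\mathrm{d}C_t)$,
where
\[
\tr a+|b|+\tr c+\int(|y|^2\wedge1)F(\mathrm{d}y)\le1 .
\]
A clock always exists \cite[II.2.9]{JS}, and we fix one. Note that $a=c=0$ on
$\{\Delta C>0\}$. Put $J=\{(\omega,t);F_t\neq0\}$. The jumps of $Y$ occur in
$J$. The words ``a.e.'' and ``in measure'' refer to the finite measure
$A\mapsto E[1_A\cdot C_T/(1+C_T)]$.

A predictable process is \emph{elementary} if it takes finitely many values
and is constant in time on the intervals $(t_i,t_{i+1}]$ of a deterministic
partition. By the monotone class theorem, a predictable process with values in
a compact set is a limit in measure of elementary ones with values in that set.

Given schemes $X^n$ and positive numbers $\e_n\to0$, put
\[
U^n=(X_--X^n_-)/\e_n,\qquad\text{so that}\qquad Z^n/\e_n=U^n\cdot Y .
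\]
\begin{assu}\label{A}
For every $\eta>0$,
\[
\lim_{K\to\infty}\limsup_{n\to\infty}
P\bigl[(|U^n|^21_{\{|U^n|>K\}})\cdot C_T>\eta\bigr]=0 .
\]
\end{assu}
\begin{assu}\label{B}
There is a predictable probability kernel $\rho_t(\mathrm{d}u)$ on $\R^d$ with
$\rho(|u|^2)\cdot C_T<\infty$ such that, for every $t$,
\[
\phi(U^n)\cdot C_t\to\rho(\phi)\cdot C_t,\qquad
(1_J\phi'(U^n))\cdot C_t\to(1_J\rho(\phi'))\cdot C_t
\]
for all polynomials $\phi$ of degree at most two and all bounded continuous
functions $\phi'$.
\end{assu}
Denote by $m_t$ and $\Sigma_t$ the mean and the covariance matrix of $\rho_t$.
Outside $J$ only these two moments matter. On an extension, let $W$ be a
Brownian motion and let $\xi_s$, for the jump times $s$ of $Y$, have law $\rho_s$,
all of them independent given $\F$. Define
\begin{equation}\label{Z}
Z_t=m\cdot Y_t+W_{V_t}+\sum_{s\le t}(\xi_s-m_s)^\top\Delta Y_s,\qquad
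V=\tr(\Sigma c)\cdot C .
\end{equation}
Compensation shows that $\sum_{s}\rho_s(|u|^2)|\Delta Y_s|^2<\infty$ a.s.
Hence the series converges ucp by Kolmogorov's inequality, applied given $\F$.

\subsection{Main results}
\begin{thm}\label{clt}
Under Conditions~\ref{A} and \ref{B}, $Z^n/\e_n$ converges $\F$-stably in the
Skorokhod space to the process $Z$ of (\ref{Z}).
\end{thm}

Condition~\ref{A} holds when $U^n$ is bounded, as for exit times. It typically
fails for a scheme that does not react to the jumps of $X$; for
equidistant schemes that situation is the subject of \cite{TV}.
On $\{a\ne0\}$, the kernel can be read off from the sampled increments.

\begin{thm}\label{incr}
Let $X^n$ be Riemann schemes and let $\rho$ be a predictable probability kernel
with Fourier transform $\hat\rho$. The following are equivalent.
\begin{enumerate}
\item $(1_{\{a\neq0\}}\phi(U^n))\cdot C_t\to(1_{\{a\ne0\}}\rho(\phi))\cdot C_t$
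for all $t$ and all bounded continuous $\phi$.
\item For all $t$ and $z\in\R^d$,
\[
\e_n^2\sum_{j=1}^{N^n_t}
\Bigl(1-e^{iz^\top(X_{\tau^n_j}-X_{\tau^n_{j-1}})/\e_n}\Bigr)
\to\frac12\bigl(z^\top az\,\hat\rho(z)\bigr)\cdot C_t .
\]
\end{enumerate}
\end{thm}

Next we return to the setting of \cite{F11}. Let $d=1$ and let $M$ be a
continuous local martingale on $[0,\infty)$ with $E[\qv{M}_\infty^3]<\infty$.
Suppose that on $[0,T]$
\[
X=X_0+\psi\cdot\qv{M}+\gamma\cdot M,\qquad
Y=Y_0+\varphi\cdot\qv{M}+M^Y,\qquad \qv{M^Y}=\kappa\cdot\qv{M}.
\]
Here $M^Y$ is a continuous local martingale, the coefficients are predictable,
$\gamma$ is locally bounded, and
$(\psi^2+\varphi^2+\kappa^2)\cdot\qv{M}_T<\infty$. Put
$G^p_{j,n}=E[(M_{\tau^n_{j+1}}-M_{\tau^n_j})^p|\F_{\tau^n_j}]$.

\begin{thm}\label{cont}
Let $X^n$ be Riemann schemes. Suppose that, uniformly in $j\le N^n_T$,
\[
G^3_{j,n}/G^2_{j,n}=\beta_{\tau^n_j}\e_n+o_p(\e_n),\qquad
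G^4_{j,n}/G^2_{j,n}=\alpha^2_{\tau^n_j}\e_n^2+o_p(\e_n^2),
\]
and $G^6_{j,n}/G^2_{j,n}=O_p(\e_n^4)$, where $\alpha,\beta$ are locally bounded,
left-continuous and adapted. Then $Z^n/\e_n$ converges $\F$-stably to
\[
\tfrac13(\beta\gamma)\cdot Y+W_V,\qquad
V=\tfrac16\bigl((\alpha^2-\tfrac23\beta^2)\gamma^2\bigr)\cdot\qv{Y}.
\]
\end{thm}
Theorem~2.6 of \cite{F11} assumes in addition a bound on $G^{12}_{j,n}$, and
either $\gamma\equiv1$ or five moment estimates for the increments of $\qv{M}$.

We turn to the lower bound. For nonnegative definite matrices $a,k$, let
$\lambda_1,\dots,\lambda_d$ be the eigenvalues of $\tilde a=k^{1/2}ak^{1/2}$.
Let $\Lambda=\Lambda(a,k)\ge0$ be the unique solution of
\[
4\Lambda=\sum_{i=1}^d\Bigl(\sqrt{\Lambda^2+4\lambda_i}-\Lambda\Bigr).
\]
The function $\Lambda$ is continuous and jointly homogeneous of degree one.
It vanishes exactly when $ak=0$, and it equals $\sqrt{ak/6}$ if $d=1$.
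When $\Lambda>0$, put
\[
\tilde x=\bigl(\Lambda I+(\Lambda^2I+4\tilde a)^{1/2}\bigr)^{-1},\qquad
x(a,k)=k^{1/2}\tilde xk^{1/2}.
\]
Diagonalizing $\tilde a$, we find
$2\Lambda\tilde x+4\tilde x\tilde a\tilde x=I$,
$\tr(\tilde a\tilde x)=\Lambda$ and $\tilde x^{-1}\le6\Lambda I$.
Thus $x=x(a,k)$ satisfies
\begin{equation}\label{ric}
2\Lambda x+4xax=k,\qquad\tr(ax)=\Lambda .
\end{equation}

Let $\mathbb S$ be the set of nonnegative definite matrices with trace at most
one. Let $k$ be any predictable $\mathbb S$-valued process, write
$\Lambda_t=\Lambda(a_t,k_t)$, and put
\[
Q^n=\bigl((X_--X^n_-)^\top k\,(X_--X^n_-)\bigr)\cdot C,\qquad
D_n=\sup_{t\le T}|X_t-X^n_t| .
\]
In the main example $Y$ is locally square integrable. After enlarging the clock,
\begin{equation}\label{sq}
Y=Y_0+\bar b\cdot C+M^Y,\qquad\qv{M^Y}=k\cdot C,\qquad|\bar b|\le1,\quad k\in\mathbb S,
\end{equation}
with a local martingale $M^Y$. Then $Q^n$ is the predictable quadratic variation
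of the martingale part of $Z^n$, and $\Lambda\cdot C$ does not depend on the clock.

\begin{thm}\label{lower}
Let $X$ be any semimartingale and let $X^n$ be schemes. Assume one of the following.
\begin{itemize}
\item[(i)] $Q^n_T\to0$, and $k$ is invertible a.e.\ on $\{ak\ne0\}$.
The latter is automatic if $d=1$.
\item[(ii)] The $X^n$ are Riemann schemes and $D_n\to0$.
\end{itemize}
Then, for every $\eta>0$,
\begin{equation}\label{bound}
P\bigl[N^n_TQ^n_T<(\Lambda\cdot C_T)^2-\eta\bigr]\to0 .
\end{equation}
If moreover $D_n=O(\eta_n)$ a.s.\ for a deterministic square-summable sequence
$\eta_n$, then $\liminf_n N^n_TQ^n_T\ge(\Lambda\cdot C_T)^2$ a.s.
\end{thm}

\begin{cor}\label{var}
Suppose that Conditions~\ref{A} and \ref{B} hold and that
$\e_n^2N^n_T\to N_\infty<\infty$. Then, for any $k$,
\[
N_\infty\,\bigl(\tr(\Sigma k)\cdot C_T\bigr)\ge(\Lambda\cdot C_T)^2\quad\text{a.s.}
\]
\end{cor}
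Under (\ref{sq}), $\tr(\Sigma k)\cdot C$ is the compensator of the
conditional variance of $Z$. It is the conditional variance itself when $Y$ is
continuous. The corollary therefore extends the bound in \cite[Theorem~2.8]{F11}.

\begin{rem}[The hypotheses of Theorem~\ref{lower} are needed]
Let $d=2$, $T=1$, and take densities with respect to time. In both examples
below, $k$ has rank one and $\Lambda=1/\sqrt6$, but (\ref{bound}) fails.

First, let $X$ be a planar Brownian motion from $0$. Let
$\mathrm{d}Y=e\,\mathrm{d}B$, where $B$ is a real Brownian motion and $e_t$ is a unit
vector orthogonal to $X_t$. The Riemann scheme which never rebalances has $Q=0$.
So invertibility cannot be dropped in (i), nor $D_n\to0$ in (ii).

Second, let $\pi_l(t)=2^{-l}\lfloor2^lt\rfloor$ and
$\vartheta_t=\sum_{l\ge1}(B_t-B_{\pi_l(t)})$. The series converges uniformly and absolutely a.s.
Take $X=(B,0)^\top$, $\mathrm{d}Y=(1,\vartheta_-)^\top\mathrm{d}B$ and
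\[
X^n_t=\Bigl(B_{\pi_n(t)}-\frac1n\sum_{l\le n}(B_{\pi_n(t)}-B_{\pi_l(t)}),\ \frac1n\Bigr)^\top .
\]
Then $N^n_1=2^n$, $D_n\to0$, and
$(1,\vartheta_t)(X_t-X^n_t)=-n^{-1}\sum_{l>n}(B_t-B_{\pi_l(t)})$.
Hence $E[N^n_1Q^n_1]=O(n^{-2})$. So ``Riemann'' cannot be dropped in (ii).
\end{rem}

\begin{rem}[Necessity of Condition~\ref{B}]
Assume Condition~\ref{A} and let $C$ be continuous. Suppose that the conclusion
of Theorem~\ref{clt} holds, with one kernel $\rho$, for the integrators
$z\Pi_{\lambda C}$ and $z(\Pi_{\lambda C}-\Pi'_{\lambda C})$ for all $z\in\R^d$ and
$\lambda>0$. Here $\Pi,\Pi'$ are independent Poisson processes, independent of $\F$.
Put $\Theta^n=(e^{iz^\top U^n}-1)\cdot C_t$ and $\Theta=(\hat\rho(z)-1)\cdot C_t$.
For these two integrators, $E[e^{iZ^n_t/\e_n}|\F]$ equals $e^{\lambda\Theta^n}$ and
$|e^{\lambda\Theta^n}|^2$ respectively. So $e^{\lambda\Theta^n}\to e^{\lambda\Theta}$
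weakly in $L^2$ with convergence of norms, and hence in probability. Letting $\lambda\to0$
gives $\Theta^n\to\Theta$. Fourier inversion, as in the proof of
Theorem~\ref{incr}, yields Condition~\ref{B} with $1$ in place of $1_J$.
Thus that condition is necessary and sufficient for the theorem to hold for all
integrators with clock $C$, on all product extensions.
\end{rem}

\subsection{Proofs of the theorems}
We write $\cL_af=\frac12\tr(a\nabla^2f)$.

\medskip\noindent{\it Proof of Theorem~\ref{clt}: }
We use only that the $U^n$ are predictable, with $|U^n|^2\cdot C_T<\infty$,
and satisfy the two conditions. This will be needed in Section~3.

Step a) Reductions. Let $S$ be a jump time of $C$. By Lemma~\ref{avg},
$U^n_S\to m_S$ and $|U^n_S|^2\to|m_S|^2+\tr\Sigma_S$, so $\Sigma_S=0$.
The same lemma then gives $(1_{\{\Delta C>0\}}|U^n-m|^2)\cdot C_T\to0$.
With $Y'=1_{\{\Delta C>0\}}\cdot Y$, Lemma~\ref{small} shows that
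$U^n\cdot Y'\to m\cdot Y'$ ucp. The process (\ref{Z}) built from $Y-Y'$ has no
common jump with $m\cdot Y'$, and addition is continuous at such pairs of paths.
We may thus replace $Y$ by $Y-Y'$ and assume that $C$ is continuous.

Let $p_K$ be the projection onto the ball of radius $K$. On $J$, replace $U^n$
by $p_K(U^n)$ and $\rho$ by its image. Both conditions are preserved, by
Lemma~\ref{avg}. The change in $U^n\cdot Y$ tends to $0$ ucp as $n\to\infty$ and
then $K\to\infty$, by Condition~\ref{A} and Lemma~\ref{small}. So does the change
in (\ref{Z}), if we use the marks $p_K(\xi_s)$. Indeed, both
$\rho(|u-p_K(u)|^2)\cdot C_T$ and $\sum_s\rho_s(|u-p_K(u)|^2)|\Delta Y_s|^2$
tend to $0$. So we may assume that $U^n$ and the support of $\rho$ are bounded on $J$.

Finally, delete the jumps of $Y$ larger than a large constant, keeping $J$, and
stop. Nothing changes outside an event of small probability. We may therefore assume that
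$|\Delta Y|$, $\tr[Y]_T$, $C_T$ and $\rho(|u|^2)\cdot C_T$ are bounded.

Step b) Tightness. Let $S_n$ be stopping times and $\delta_n\to0$.
Condition~\ref{A} and the continuity of $C$ give
$(|U^n|^21_{(S_n,S_n+\delta_n]})\cdot C_T\to0$ and
$|\delta_nU^n|^2\cdot C_T\to0$. By Lemma~\ref{small}, the sequence $U^n\cdot Y$
satisfies Aldous' criterion \cite[VI.4.5]{JS}.

Step c) Finite-dimensional laws. Fix a deterministic real step function
$\theta$ and a real number $\lambda$. Put $H^n=\lambda\theta(U^n-m)$. Let
$\bar\rho_s$ be the image of $\rho_s$ under $u\mapsto\lambda\theta_s(u-m_s)$, and
let $\chi_s$ be its Fourier transform. Since $\bar\rho_s$ is centered with bounded support
on $J$, we have there $|\chi_s(y)-1|\le K\lambda^2|y|^2$. For $|\lambda|$ small,
\[
G_t=\exp\bigl(-\tfrac12\lambda^2\theta^2\cdot V_t\bigr)\prod_{s\le t}\chi_s(\Delta Y_s)
\]
is therefore bounded away from zero. Note that
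\[
G_T=E[\exp(i\lambda\,\theta\cdot\bar Z_T)|\F],\qquad \bar Z=Z-m\cdot Y .
\]
The processes $L^n=\exp(iH^n\cdot Y)/G$ are uniformly bounded. It\^o's formula
gives $L^n=1+L^n_-\cdot\Xi^n$, where
\[
\Xi^n=iH^n\cdot Y-\tfrac12\bigl(H^{n\top}cH^n-\bar\rho(v^\top cv)\bigr)\cdot C
+\sum_{s\le\cdot}w_s(H^n_s,\Delta Y_s)
\]
and $w_s(v,y)=e^{iv^\top y}/\chi_s(y)-1-iv^\top y$.
For the relevant $v$ and $y$ we have $|w_s(v,y)|\le K|y|^2$ and
$\int w_s(v,y)\bar\rho_s(\mathrm{d}v)=0$.

Let $P'$ be a probability whose density with respect to $P$ is bounded and
bounded away from zero. By Girsanov's theorem \cite[III.3.11, III.3.17]{JS},
under $P'$ the jumps of $Y$ have compensator $F'_t(\mathrm{d}y)\mathrm{d}C_t$ with
$F'\le KF$, and $Y$ has drift $b'\cdot C$. The Kunita--Watanabe inequality gives
$|b'|^2\cdot C_T<\infty$. Hence $\Xi^n-A^n$ is a $P'$-local martingale,
where $A^n=\psi(H^n)\cdot C$ and
\[
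\psi_s(v)=iv^\top b'_s-\tfrac12\bigl(v^\top c_sv-\bar\rho_s(v^\top c_sv)\bigr)
+\int w_s(v,y)F'_s(\mathrm{d}y).
\]
We have $\bar\rho_s(\psi_s)=0$. So Lemma~\ref{avg} gives $A^n\to0$ ucp.
As $A^n$ is continuous,
\[
L^n_-\cdot A^n=L^nA^n-(A^nL^n_-)\cdot\Xi^n\to0\quad\text{ucp}.
\]
Here we use Lemma~\ref{small} for the term $iH^n\cdot Y$ of $\Xi^n$; the other terms have
total variation $O_p(1)$. Stop the $P'$-local martingale $L^n-L^n_-\cdot A^n$ when
$|L^n_-\cdot A^n|$ reaches $1$. It is then bounded, and we obtain $E'[L^n_T]\to1$.

By linearity, $E[\zeta L^n_T]\to E[\zeta]$ for every bounded $\zeta$. Replacing $\zeta$ by
$\zeta G_T$,
\[
E\bigl[\zeta\exp\bigl(i\lambda(\theta(U^n-m))\cdot Y_T\bigr)\bigr]
\to E[\zeta\exp(i\lambda\,\theta\cdot\bar Z_T)]
\]
for small $|\lambda|$. By Hoeffding's lemma, $\theta\cdot\bar Z_T$ is
conditionally sub-Gaussian with a bounded parameter. Its law under any probability
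$\zeta\,\mathrm{d}P$ is thus determined by its characteristic function near $0$.
By tightness, the convergence extends to all $\lambda$. The finite-dimensional
laws of $(U^n-m)\cdot Y$, and hence of $U^n\cdot Y$, converge stably.
\fin

\noindent{\it Proof of Theorem~\ref{incr}: }
Apply Lemma~\ref{bal} to $f(u)=e^{iz^\top u}$. It shows that the left side in (2)
differs by $o_p(1)$ from $\frac12(z^\top az\,e^{iz^\top U^n})\cdot C_t$.
So (1) implies (2) by Lemma~\ref{avg}.

Conversely, assume (2). Apply Lemma~\ref{avg} with the weight
$(z^\top az)^{-1}1_{\{z^\top az>\delta\}}$ and let $\delta\to0$. We get (1) for
$\phi(u)=e^{iz^\top u}$, with the set $\{z^\top az>0\}$ in place of $\{a\ne0\}$.
By Fubini's theorem, these sets agree a.e.\ for Lebesgue almost every $z$.
Integration in $z$ gives (1) for $\phi\in C^\infty_c$. Since $\rho$ has mass
one, (1) follows for all bounded continuous $\phi$.
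\fin

\noindent{\it Proof of Theorem~\ref{cont}: }
We may assume that $\alpha,\beta,\gamma$ are bounded. We drop $n$ from $\tau^n_j$,
and sums run over $j\le N^n_T$. Put
\[
\Delta_j=\qv{M}_{\tau_{j+1}}-\qv{M}_{\tau_j},\qquad
\mu_j=\sup_{\tau_j\le s\le\tau_{j+1}}|M_s-M_{\tau_j}|,
\]
and $\bar U^n_s=(M_s-M_{\tau_j})/\e_n$ on $(\tau_j,\tau_{j+1}]$.
Since $E\sum G^2_{j,n}<\infty$ uniformly in $n$, we have
$\sum G^6_{j,n}=O_p(\e_n^4)$. The Burkholder--Davis--Gundy (BDG) and Lenglart
inequalities give
\begin{equation}\label{six}
\sum E[\mu_j^6+\Delta_j^3|\F_{\tau_j}]=O_p(\e_n^4),\qquad
\sum(\mu_j^6+\Delta_j^3)=O_p(\e_n^4).
\end{equation}
Hence $\max\Delta_j\to0$, $\sum\Delta_j^2=O_p(\e_n^2)$, and
$|\bar U^n|^4\cdot\qv{M}_T=O_p(1)$.

Step a) For $p=0,1,2$, let
$\zeta^p_j=\int_{\tau_j}^{\tau_{j+1}}(\bar U^n)^p\mathrm{d}\qv{M}$.
By It\^o's formula, their conditional means are $G^2_{j,n}$,
$G^3_{j,n}/(3\e_n)$ and $G^4_{j,n}/(6\e_n^2)$. Moreover,
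\[
|\zeta_j^p|^{3/2}\le K\bigl(\e_n\Delta_j+\e_n^{-3}(\mu_j^6+\Delta_j^3)\bigr),
\]
so $\sum E[|\zeta_j^p|^{3/2}|\F_{\tau_j}]\to0$ by (\ref{six}). By the BDG inequality with
exponent $3/2$, the $\zeta_j^p$ and their conditional means can be interchanged in
partial sums with bounded predictable weights. It follows that
$\bar U^n\cdot\qv{M}_t=\frac13\sum_{j\le N^n_t}\beta_{\tau_j}\Delta_j+o_p(1)$,
and likewise for $p=2$.

For $\mathrm{d}\qv{M}$-almost every $s$, the process $\qv{M}$ is not constant on any
$[s-h,s]$. So the last $\tau_j$ before $s$ tends to $s$. By left continuity,
\begin{equation}\label{mom}
\bar U^n\cdot\qv{M}_t\to\tfrac13\beta\cdot\qv{M}_t,\qquad
(\bar U^n)^2\cdot\qv{M}_t\to\tfrac16\alpha^2\cdot\qv{M}_t .
\end{equation}

Step b) We claim that $U^n-\gamma\bar U^n$ is bounded in $L^4(\mathrm{d}\qv{M})$ and
tends to $0$ in $L^1(\mathrm{d}\qv{M})$, both in probability. The fourth power of
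the $L^4$ norm of its drift part is at most
\[
\e_n^{-4}\sum\Delta_j^3\ \max_j\Bigl(\int_{\tau_j}^{\tau_{j+1}\wedge T}\psi^2\mathrm{d}\qv{M}\Bigr)^2\to0 .
\]
The remaining part is
$R^n_s(\gamma)=\e_n^{-1}\int_{\tau_j}^s\gamma\,\mathrm{d}M-\gamma_s\bar U^n_s$.
It is bounded in $L^4$ by the BDG inequality and (\ref{six}). If $\gamma$ is elementary,
it vanishes outside a bounded number of intervals $(\tau_j,\tau_{j+1}]$, so it
tends to $0$ in $L^1$. In general, $R^n$ is linear in $\gamma$, and
$|R^n(\gamma)|\cdot\qv{M}_T$ is at most
\[
\Bigl(\sum\sup_{\tau_j\le s\le\tau_{j+1}\wedge T}\Bigl|\int_{\tau_j}^s\gamma\,\mathrm{d}M\Bigr|^2\Bigr)^{1/2}
\Bigl(\e_n^{-2}\sum\Delta_j^2\Bigr)^{1/2}
+\|\gamma\|_{L^2}\|\bar U^n\|_{L^2}.
\]
By the Doob and Lenglart inequalities, this is small in probability, uniformly
in $n$, when $\gamma^2\cdot\qv{M}_T$ is. The claim follows by approximation.

Step c) Take the clock $C=(1+\gamma^2+|\varphi|+\kappa)\cdot\qv{M}$, whose density
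lies in $L^2(\mathrm{d}\qv{M})$. The $L^4$ bound and the Cauchy--Schwarz inequality give
Condition~\ref{A}, and they allow us to truncate this density. Then (\ref{mom}),
Step b) and Lemma~\ref{avg} give Condition~\ref{B}, with $J=\emptyset$,
$m=\beta\gamma/3$ and $\Sigma+m^2=\alpha^2\gamma^2/6$. Apply Theorem~\ref{clt}.
\fin

\noindent{\it Proof of Theorem~\ref{lower}: }
Step a) Choice of a test function. Fix $\delta>0$. The neighborhoods of
Lemma~\ref{test} cover $\mathbb S^2$. In case (i), use only those of points at which $k$
is invertible or $ak=0$. Extract a countable subcover $O_1,O_2,\dots$, with functions
$f^1,f^2,\dots$, and put $f^0=0$. Let $\iota_t$ be the first index $i$ with
$(a_t,k_t)\in O_i$. For a large $p$, replace $\iota$ by $0$ on $\{\iota>p\}$.
Then approximate the result in measure by an elementary index.

The function $\Lambda$ and the Hessians of $f^0,\dots,f^p$ are bounded. We thus obtain an
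elementary function-valued process $f$, and an event of probability at least
$1-\delta$ on which
\begin{equation}\label{ver}
\bigl(\cL_af(U)+U^\top kU\bigr)\cdot C_T\ge2\Lambda\cdot C_T-\delta(1+C_T)
\end{equation}
for every measurable process $U$. Let $w$ be the corresponding elementary process of
homogeneous functions from Lemma~\ref{test}. In case (i), $w=0$.

Step b) For $\e>0$, put $U=(X_--X^n_-)/\e$. We claim that
\begin{equation}\label{up}
\cL_af(U)\cdot C_T\le\e^2N^n_T+R_n(\e),
\end{equation}
where
\begin{multline*}
R_n(\e)=K(\e+D'_n)^2+K\varpi(\e+2D'_n)\\
+\e|\beta^{n,\e}\cdot X_T|+|\nabla w(X_--X^n_-)\cdot X_T| .
\end{multline*}
Here $\varpi$ is defined in (\ref{pi}), and
$\beta^{n,\e}=\nabla f(U)-\nabla w(U)$ is bounded by a constant $K$. We set $D'_n=0$ in case (i)
and $D'_n=D_n$ in case (ii).

In case (i) we have $0\le f\le1$, and (\ref{up}) is immediate from Lemma~\ref{bal}.
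In case (ii), use the identity (\ref{ito}). We have $u_j^+=0$ and $f\le f(0)+1$.
Also $|f(u)|\le K(1+|u|^2)$, which bounds $e_T$. A jump with
$|\Delta X_s|\le\e+2D_n$ has $|r_s|\le K|\Delta X_s|^2$. A larger jump must occur at a
rebalancing time $\tau_j$, and then
\begin{align*}
\e^2\{f(u_j^-)-f(0)\}-r_s&=\e^2\{f(U_s)-f(0)\}+\e\nabla f(U_s)^\top\Delta X_s\\
&\le\e^2+K(\e+D_n)|\Delta X_s| .
\end{align*}
This proves (\ref{up}).

Step c) Uniformity in $\e$. In both cases $Q^n_T\to0$. Choose deterministic
$\eta'_n\to0$ with $Q^n_T/\eta_n'^2\to0$. Fix $r\in(0,1)$ close to $1$, and let
$\mathcal G_n=\{r^l;\ l\in\mathbb Z,\ r^l\le\eta'_n\}$. Write $X=X_0+M+A$, with $A$ of
finite variation and $M$ a locally square-integrable martingale. After
stopping, $M$ is square integrable, and
\begin{equation}\label{grid}
\sum_{\e\in\mathcal G_n}E\bigl[|\e\beta^{n,\e}\cdot M_T|^2\bigr]\le K_r\eta_n'^2 .
\end{equation}
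The integral against $A$ is bounded pathwise. The integrand
$\nabla w(X_--X^n_-)$ is bounded by $KD'_n$ and does not involve $\e$. Therefore
$\sup_{\e\in\mathcal G_n}R_n(\e)\to0$.

Step d) Put $\ell=\Lambda\cdot C_T-\delta(1+C_T)$. Consider the event on which
(\ref{ver}) holds, $\ell>0$, $\sup_{\mathcal G_n}R_n\le\delta$ and
$Q^n_T\le\ell\eta_n'^2$. There, by (\ref{ver}) and (\ref{up}),
\[
\e^2N^n_T+\e^{-2}Q^n_T\ge2\ell\qquad\text{for all }\e\in\mathcal G_n .
\]
Letting $\e\to0$ shows that $Q^n_T>0$. Choose $\e\in\mathcal G_n$ with
$r^2Q^n_T/\ell<\e^2\le Q^n_T/\ell$. We get $N^n_TQ^n_T\ge(2-r^{-2})\ell^2$.
Since $\delta$ and $r$ are arbitrary, (\ref{bound}) follows.

For the last assertion, take $\eta'_n$ square summable with $\eta_n/\eta'_n\to0$.
Then $Q^n_T/\eta_n'^2\to0$ a.s., and (\ref{grid}) is summable in $n$. Almost surely,
$|\nabla w(X_--X^n_-)|\le\eta'_n$ for large $n$. We may thus truncate this integrand at
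$\eta'_n$, after which its integrals against $M$ have summable second moments.
Hence $\sup_{\mathcal G_n}R_n\to0$ a.s., and Step d) applies pathwise.
\fin

\noindent{\it Proof of Corollary~\ref{var}: }
Let $\hat m$ be elementary and put $k'=(k+\delta I)/(1+d\delta)$. The scheme with left limits
$X^n_-+\e_n\hat m$ has boundedly many more rebalancing times than $X^n$.
By Lemma~\ref{avg}, its error with weight $k'$, divided by $\e_n^2$, tends to
\[
\bigl(\tr(\Sigma k')+(m-\hat m)^\top k'(m-\hat m)\bigr)\cdot C_T .
\]
Apply Theorem~\ref{lower}(i). Then let $|m-\hat m|^2\cdot C_T\to0$ and $\delta\to0$.
\fin

\section{Effective schemes}
Let $a,x$ be nonnegative definite matrices with $\tr(ax)>0$. Let $B$ be a Brownian
motion from $0$ with covariance $a$, and let $\sigma=\inf\{t;B_t^\top xB_t=1\}$.
Since $E[\sigma]=1/\tr(ax)$, the formula
\[
\Gamma_{a,x}(\phi)=\tr(ax)\,E\int_0^\sigma\phi(B_t)\mathrm{d}t
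\]
defines a symmetric probability law. For $d=1$ it is the triangular law on
$[-x^{-1/2},x^{-1/2}]$, which appears for diffusions in \cite{BW}.

Now let $x$ be an elementary positive definite process with partition $\{t_i\}$.
Consider the Riemann schemes given by
\begin{equation}\label{exit}
\begin{split}
\tau^n_{j+1}={}&\inf\{t>\tau^n_j;\ (X_t-X_{\tau^n_j})^\top x_t(X_t-X_{\tau^n_j})\ge\e_n^2\}\\
&\wedge\min\{t_i;\ t_i>\tau^n_j\}.
\end{split}
\end{equation}
They satisfy $U^{n\top}xU^n\le1$.

\begin{lem}\label{ell}
For any semimartingale $X$, the schemes (\ref{exit}) satisfy
\[
\e_n^2N^n\to\tr(ax)\cdot C,\qquad
(1_{\{a\ne0\}}\phi(U^n))\cdot C\to(1_{\{a\ne0\}}\Gamma_{a,x}(\phi))\cdot C
\]
ucp, for every continuous $\phi$. Moreover, $\Gamma_{a,x}$ is weakly continuous in
$(a,x)$ on $\{a\ne0,\ x>0\}$.
\end{lem}
\noindent{\it Proof: }
Put $q(u)=u^\top xu$. Apply Lemma~\ref{bal} to a smooth function $f\ge0$ with
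$f(0)=0$ and $f=1$ on $\{q\ge1\}$. This gives $\e_n^2N^n_T=O_p(1)$.

Let $p$ be a polynomial. Let $f$ be the function $(1-q)p$, multiplied by a cutoff equal to one
near $\{q\le1\}$. At an exit time $\tau_j$, the segment from $U^n_{\tau_j}$ to $u_j^-$ meets
$\{q=1\}$. So $|f(u_j^-)|\le K(1\wedge|\Delta X_{\tau_j}|/\e_n)$. By the Cauchy--Schwarz
inequality,
\[
\e_n^2\sum_j|f(u_j^-)|\le K\bigl(\e_n^2N^n_T\,\varpi(\e_n)\bigr)^{1/2}+K\e_n^2\to0 ,
\]
where the last term accounts for the times $t_i$. Lemma~\ref{bal} now yields
\[
\bigl(\cL_a[(1-q)p](U^n)\bigr)\cdot C+p(0)\e_n^2N^n\to0\quad\text{ucp}.
\]
The choice $p=1$ gives the first assertion. Consequently,
\begin{equation}\label{poly}
\bigl(\cL_a[(1-q)p](U^n)\bigr)\cdot C\to-\bigl(p(0)\tr(ax)\bigr)\cdot C .
\end{equation}
By Lemma~\ref{avg}, (\ref{poly}) remains true when the coefficients of $p$ are bounded measurable
processes.

We now use the classical polynomial solution of the Dirichlet problem in an ellipsoid.
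If $a\neq0$ and $x>0$, the linear map $p\mapsto\cL_a[(1-q)p]$ sends the polynomials of degree
at most $l$ to themselves. It is injective by Dynkin's formula, because exit times
from the ellipsoid are integrable. So it is bijective, with an inverse that is continuous
in $(a,x)$. If $\phi=\cL_a[(1-q)p]$, Dynkin's formula gives
$-p(0)\tr(ax)=\Gamma_{a,x}(\phi)$. This proves the continuity statement. With
(\ref{poly}), it also proves the second assertion for polynomials $\phi$ on each set
$\{\tr a\ge\delta\}$. Let $\delta\to0$ and apply the Weierstrass theorem.
\fin

For example, let $d=1$ and $a>0$ a.e., and take $x=1$. This is the scheme of
Karandikar~\cite{Ka}. Theorem~\ref{clt} gives the limit
$W_{\qv{Y^c}/6}+\sum_s\xi_s\Delta Y_s$, with triangular marks on $[-1,1]$.

Under (\ref{sq}), define $\rho^*=\Gamma_{a,x(a,k)}$ on $\{\Lambda>0\}$, and let $\rho^*$ be
the unit mass at $0$ elsewhere.

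\begin{thm}\label{eff}
Let $X$ be any semimartingale, let $Y$ satisfy (\ref{sq}), and let $\e_n\to0$.
There are Riemann schemes of the form (\ref{exit}), with $x$ depending on $n$,
such that $D_n\to0$ and
\[
\e_n^2N^n\to\Lambda\cdot C,\qquad\e_n^{-2}Q^n\to\Lambda\cdot C\qquad\text{ucp}.
\]
Moreover, $Z^n/\e_n$ converges $\F$-stably to (\ref{Z}) with $\rho=\rho^*$, for which $m=0$ and
$\tr(\Sigma k)=\Lambda$. Thus the bound (\ref{bound}) is attained. If $X$ and $Y$ are
square-integrable martingales, the schemes can be chosen so that $\e_n^2N^n_T$ and
$\e_n^{-2}Q^n_T$ also converge in $L^1$.
\end{thm}
The kernel $\rho^*$ need not satisfy $\rho^*(|u|^2)\cdot C_T<\infty$. The process
(\ref{Z}) is nevertheless well defined, since $m=0$ and $\tr(\Sigma k)$ is bounded.

\medskip\noindent{\it Proof: }
Step a) For $\delta\in(0,1)$, put $k_\delta=k+\delta I$ and $A_\delta=\{\tr a\ge\delta^2\}$.
Define $x^\delta=x(a,k_\delta)$ on $A_\delta$ and $x^\delta=\delta^{-1}I$ elsewhere.
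This process takes values in a compact set of positive definite matrices. Choose
elementary processes $x^{\delta,l}$ in that set, with $x^{\delta,l}\to x^\delta$ in measure as $l\to\infty$.

Use (\ref{exit}) with $x^{\delta,l}$, and put $H^n=k^{1/2}U^n$. Let $\tilde\rho$ be the image
of $\rho^*$ under $k^{1/2}$. It equals $\Gamma_{\tilde a,\tilde x}$ on $\{\Lambda>0\}$.
We claim that, ucp, as $n\to\infty$, then $l\to\infty$, and then $\delta\to0$,
\begin{gather}
\e_n^2N^n\to\Lambda\cdot C,\qquad(|H^n|^2-6\Lambda)_+\cdot C\to0,\label{c1}\\
\phi(H^n)\cdot C\to\tilde\rho(\phi)\cdot C,\qquad(\bar b^\top U^n)\cdot C\to0,\label{c2}
\end{gather}
for every continuous $\phi$ with compact support.

The first limit follows from Lemma~\ref{ell}. Indeed, $\tr(ax^\delta)$ equals
$\Lambda(a,k_\delta)$ on $A_\delta$ and is at most $\delta$ elsewhere.

For the second, note that $|H^n|^2\le\|k^{1/2}(x^{\delta,l})^{-1}k^{1/2}\|$. As $l\to\infty$, the
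right side converges boundedly in measure. Its limit is at most
$6\Lambda(a,k_\delta)+\delta$, because $\tilde x^{-1}\le6\Lambda I$.

The second limit implies the third on $\{\Lambda=0\}$. On $A_\delta$, Lemmas~\ref{ell} and
\ref{avg} show that $\phi(H^n)$ may be replaced, as $n\to\infty$ and $l\to\infty$, by the integral
of $\phi$ against the image of $\Gamma_{\tilde a_\delta,\tilde x_\delta}$ under
$k^{1/2}k_\delta^{-1/2}$. Here $\tilde a_\delta,\tilde x_\delta$ are built from $(a,k_\delta)$.
A point of $\{\Lambda>0\}$ lies in $A_\delta$ for all small $\delta$. At such a point,
$\Gamma_{\tilde a_\delta,\tilde x_\delta}\to\Gamma_{\tilde a,\tilde x}$, and
$k^{1/2}k_\delta^{-1/2}$ tends to the projection onto the range of $k$. This range carries
$\Gamma_{\tilde a,\tilde x}$. The third limit follows.

The fourth limit holds on $A_\delta$ by the same two lemmas and the symmetry of $\Gamma_{a,x}$. Off
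$A_\delta$, we have $|U^n|^2\le\|(x^{\delta,l})^{-1}\|$, which tends to $\delta$ boundedly in measure.

Step b) It suffices to consider a countable dense set of functions $\phi$. A diagonal
argument gives $\delta_n$ and $l_n$, varying slowly, for which (\ref{c1}) and (\ref{c2}) hold
as $n\to\infty$ and $D_n\to0$. Then $H^n$ satisfies Conditions~\ref{A} and \ref{B} with the
kernel $\tilde\rho$, and with $1$ in place of $1_J$. Since
\[
\cL_{\tilde a}(v^\top\tilde xv)^2=v^\top(2\Lambda\tilde x+4\tilde x\tilde a\tilde x)v=|v|^2,
\]
Dynkin's formula gives $\tilde\rho(|v|^2)=\Lambda$. Hence
$\e_n^{-2}Q^n=|H^n|^2\cdot C\to\Lambda\cdot C$.

Let $\tilde Y=k^{-1/2}\cdot M^Y$, where the matrix integrand is the pseudo-inverse of $k^{1/2}$.
This is a locally square-integrable martingale whose bracket has a projection as its density.
So a constant multiple of $C$ is a clock for it. By (\ref{c2}),
\[
Z^n/\e_n=H^n\cdot\tilde Y+o_p(1)\quad\text{uniformly on }[0,T].
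\]
Theorem~\ref{clt} applies to $H^n\cdot\tilde Y$. Write its marks as $k^{1/2}\xi_s$, with $\xi_s$ of
law $\rho^*_s$. They vanish on $\{\Delta C>0\}$. Elsewhere, $\Delta Y=\Delta M^Y$ and the range
of $c$ lie in the range of $k$. The limit is therefore (\ref{Z}) with $\rho=\rho^*$.

Step c) For square-integrable martingales, choose a clock with $E[C_T]<\infty$.
For fixed $\delta$ and $l$,
\begin{align*}
\e_n^2N^n_T&\le K\e_n^2+K\sum_j|X_{\tau^n_{j+1}\wedge T}-X_{\tau^n_j\wedge T}|^2\\
&=K\e_n^2+K\bigl(\tr[X]_T+2\e_nU^n\cdot X_T\bigr).
\end{align*}
This is uniformly integrable, since $U^n$ is bounded. The other quantities in the proof of
(\ref{c1}) are dominated, at each stage, by a constant multiple of $C_T$. So (\ref{c1})
holds in $L^1$, and we may require this in the diagonal argument. The second limit in (\ref{c1}) then makes
$|H^n|^2\cdot C_T$ uniformly integrable.
\fin

\section{Discrete hedging}
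Let $Y$ be a vector of discounted asset prices and let $X_-$ be a target hedging
strategy. Then $Z$ is the error caused by trading only $N_T$ times, where $Z$ now denotes
(\ref{defz}) for a single scheme. The quantity $E[\qv{Z}_T]$ is the mean-squared error whenever
it is finite and $Y$ is a martingale.

\begin{thm}
Let $X$ and $Y$ be square-integrable martingales, and suppose that $k$ in (\ref{sq}) is
invertible a.e.\ on $\{ak\neq0\}$. Then
\[
\lim_{n\to\infty}n\inf\bigl\{E[\qv{Z}_T];\ E[N_T]\le n\bigr\}=\bigl(E[\Lambda\cdot C_T]\bigr)^2 ,
\]
where the infimum is over all schemes. The limit is the same if only Riemann schemes are allowed.
For $d=1$ the hypothesis on $k$ is automatic, and this is (\ref{head}).
\end{thm}
\noindent{\it Proof: }
Put $\ell=E[\Lambda\cdot C_T]$ and fix $\eta>0$. Apply Theorem~\ref{eff} with
$\e_n^2=(\ell+\eta)/n$. Then $E[N^n_T]\le n$ for large $n$, and
$nE[Q^n_T]\to(\ell+\eta)\ell$.

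Conversely, take schemes with $E[N^n_T]\le n$, and a subsequence along which $nE[Q^n_T]$ is
bounded. Then $Q^n_T\to0$. By the Cauchy--Schwarz inequality, Theorem~\ref{lower}(i) and
Fatou's lemma,
\[
\liminf\sqrt{nE[Q^n_T]}\ge\liminf E\bigl[\sqrt{N^n_TQ^n_T}\bigr]\ge\ell .
\]
\fin

\appendix
\section{Auxiliary results}
\begin{lem}\label{small}
If $H^n$ is predictable and $|H^n|^2\cdot C_T\to0$, then $H^n\cdot Y\to0$ ucp.
\end{lem}
\noindent{\it Proof: }
Decompose $Y-Y_0$ into $b\cdot C$, a local martingale $M$, and the sum of the jumps larger than one.
The first part is handled by the Cauchy--Schwarz inequality. Next,
$\qv{H^n\cdot M}\le|H^n|^2\cdot C$. Finally,
$\sum_s(|H^n_s|\wedge1)1_{\{|\Delta Y_s|>1\}}$ has compensator at most $(|H^n|\wedge1)\cdot C$.
Apply Lenglart's inequality to these two terms.
\fin

\begin{lem}\label{avg}
Suppose that $g^n\cdot C_t\to g\cdot C_t$ for every $t$, and that
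$(|g^n|1_{\{|g^n|>K\}})\cdot C_T\to0$ as $n\to\infty$ and then $K\to\infty$.
Then $(hg^n)\cdot C\to(hg)\cdot C$ ucp for every bounded measurable process $h$.

In particular, under Conditions~\ref{A} and \ref{B}, we have
$\psi(U^n)\cdot C\to\rho(\psi)\cdot C$ ucp for every measurable $\psi_t(\omega,u)$ of
either of the following types.
\begin{itemize}
\item $\psi=\psi^0+u^\top\psi^1+u^\top\psi^2u$, where
$(|\psi^0|+|\psi^1|^2)\cdot C_T<\infty$ and $\psi^2$ is bounded.
\item $\psi$ is bounded, continuous in $u$, and zero outside $J$.
\end{itemize}
\end{lem}
\noindent{\it Proof: }
Convergence at time $T$ holds for linear combinations of the processes $1_A1_{(s,t]}$ with $A\in\F$.
It extends to all bounded measurable $h$ by approximation in measure, because
\[
|(h-h')g^n|\cdot C_T\le K|h-h'|\cdot C_T+\|h-h'\|_\infty(|g^n|1_{\{|g^n|>K\}})\cdot C_T .
\]
Hence convergence holds at each time $S_i=\inf\{t;C_t\ge i\delta\}\wedge T$. On
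$[S_i,S_{i+1})$, the process $(hg^n)\cdot C$ varies by at most $\|h\|_\infty K\delta$ plus the
tail term, and similarly for $g$. This gives uniformity.

For the first type of $\psi$, truncate $\psi^1$. The error is controlled by the Cauchy--Schwarz
inequality, since $|U^n|^2\cdot C_T=O_p(1)$. For the second type, Condition~\ref{A} allows us to
restrict $u$ to a ball. Then $\psi$ is a bounded measurable map into the separable space of
continuous functions on that ball. It is thus a bounded pointwise limit of maps with finitely many
values, to which the first assertion applies.
\fin

Put
\begin{equation}\label{pi}
\varpi(\delta)=\sum_{s\le T}|\Delta X_s|\,(|\Delta X_s|\wedge\delta).
\end{equation}
Since $\sum_s|\Delta X_s|^2<\infty$, we have $\varpi(\delta)\to0$ a.s.\ as $\delta\to0$.
For a scheme $\hat X$ and $\e>0$, write $u=(X-\hat X)/\e$ and $U=u_-$. Also put
\[
u_j^-=(X_{\tau_j}-h_{j-1})/\e,\qquad u_j^+=(X_{\tau_j}-h_j)/\e .
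\]

\begin{lem}\label{bal}
Let $f$ be an elementary process with partition $\{t_i\}$, whose values are $C^2$ functions on
$\R^d$. Then
\begin{equation}\label{ito}
\begin{split}
\cL_af(U)\cdot C_t={}&\e^2\sum_{j=1}^{N_t}\{f_{\tau_j}(u_j^-)-f_{\tau_j}(u_j^+)\}\\
&-\e\nabla f(U)\cdot X_t-\sum_{s\le t}r_s+e_t,
\end{split}
\end{equation}
where
\begin{align*}
r_s&=\e^2\{f_s(U_s+\Delta X_s/\e)-f_s(U_s)\}-\e\nabla f_s(U_s)^\top\Delta X_s,\\
e_t&=\e^2\sum_i\{f_{t_{i+1}}(u_{t_{i+1}\wedge t})-f_{t_{i+1}}(u_{t_i\wedge t})\}.
\end{align*}
Suppose that $f$, $\nabla f$ and $\nabla^2f$ are bounded. Then $|e|\le K\e^2$ and
$\sum_s|r_s|\le K\varpi(\e)$, and the last three terms of (\ref{ito}) tend to $0$ ucp along any
sequence of schemes and any $\e_n\to0$.
\end{lem}
\noindent{\it Proof: }
Apply It\^o's formula to $\e^2f(u)$ on each $(t_i,t_{i+1}]$. At a time $\tau_j$, split the
jump of $u$ into the move from $U_{\tau_j}$ to $u_j^-$ and the move from $u_j^-$ to $u_j^+$. This
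gives (\ref{ito}). Taylor's formula at orders one and two bounds $r_s$. The integrand
$\e_n\nabla f(U)$ tends to $0$ uniformly, so its integral against the semimartingale $X$ tends
to $0$ ucp.
\fin

\section{A differential inequality}
The next lemma takes the place of the kurtosis--skewness inequality used in \cite{F11}.
It must be stable under perturbation of $(a,k)$, because these processes are merely measurable.

\begin{lem}\label{test}
Let $(a,k)\in\mathbb S^2$ and $\delta>0$. There are a neighborhood $O$ of $(a,k)$ in
$\mathbb S^2$ and a function $f\in C^2(\R^d)$ with bounded Hessian such that $f\le f(0)+1$ and
\[
\cL_{a'}f(u)+u^\top k'u\ge2\Lambda(a',k')-\delta\qquad\text{for all }u\in\R^d,\ (a',k')\in O .
\]
Moreover, $\nabla f-\nabla w$ is bounded for some function $w$ which is homogeneous of degree two
and has a Lipschitz gradient. If $k$ is invertible or $ak=0$, one can take $w=0$ and $0\le f\le1$.
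\end{lem}
\noindent{\it Proof: }
If $\Lambda=\Lambda(a,k)=0$, take $f=0$. Otherwise let $x=x(a,k)$, $q(u)=u^\top xu$ and
\[
f_0=1-(1-q)_+^2 .
\]
The gradient $4(1-q)_+xu$ is bounded and Lipschitz, even if $x$ is singular. By (\ref{ric}),
\[
\cL_af_0+u^\top ku=2\Lambda\ \text{ on }\{q<1\},\qquad
u^\top ku\ge2\Lambda q\ge2\Lambda\ \text{ on }\{q>1\}.
\]
Put $K_0=2\Lambda+\sup_{a'\in\mathbb S}\|\cL_{a'}f_0\|_\infty$ and fix $\eta>0$. On any given ball,
for $(a',k')$ close to $(a,k)$, we have
\begin{equation}\label{ball}
\cL_{a'}f_0+u^\top k'u\ge2\Lambda-\eta\quad\text{for Lebesgue almost every }u .
\end{equation}

Step a) Suppose that $k$ is invertible. Then $u^\top k'u\ge K_0$ outside a fixed ball, for all $k'$ near $k$.
So (\ref{ball}) holds on $\R^d$. Put $w=0$.

Step b) Suppose that $k$ is singular. For $\beta\in(0,1)$, put $k_\beta=k+\beta I$ and
\[
s(u)=(u^\top k_\beta u)^{1/2},\qquad w(u)=\eta\bigl(|u|s(u)-2|u|^2\bigr)\le0 .
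\]
The function $w$ is homogeneous of degree two and smooth away from $0$, so its gradient is Lipschitz. Both
$|u|$ and $s$ are convex, and $|\nabla s|\le\sqrt2$. Hence, for $u\ne0$ and $a'\in\mathbb S$,
\[
\cL_{a'}w\ge\eta\bigl(|u|\,\cL_{a'}s-4\bigr)\ge-4\eta .
\]
On the cone $\{u^\top ku\le\beta^2|u|^2\}$ we have $|k_\beta u|\le2\beta|u|$ and
$\beta|u|^2\le s^2\le2\beta|u|^2$. There, as soon as $4\beta<\tr(a'k)$,
\[
|u|\,\cL_{a'}s=\frac{|u|}{2s}\Bigl(\tr(a'k_\beta)-\frac{u^\top k_\beta a'k_\beta u}{s^2}\Bigr)
\ge\frac{\tr(a'k)-4\beta}{\sqrt{8\beta}} .
\]
Since $\tr(ak)>0$, we can fix $\beta$ so small that $\cL_{a'}w\ge K_0$ on the cone for all $a'$ near
$a$. Off the cone, $u^\top k'u\ge\beta^2|u|^2/2$ for $k'$ near $k$, and this exceeds $K_0$ outside a
ball. Inside that ball we use (\ref{ball}).

Step c) In both cases we have shown that, for $(a',k')$ near $(a,k)$,
\[
\cL_{a'}(f_0+w)+u^\top k'u\ge2\Lambda-5\eta\quad\text{for Lebesgue almost every }u .
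\]
Let $f_1$ be the convolution of $f_0+w$ with a smooth symmetric probability density of small support.
This convolution adds only a small constant to $u^\top k'u$. So $f_1$ satisfies the
inequality everywhere, with $6\eta$ in place of $5\eta$. Also $f_1\le1$, $f_1(0)\ge-\eta$, and
$\nabla f_1-\nabla w$ is bounded. If $w=0$, then $f_1\ge0$. Take $f=f_1/(1+\eta)$, and divide $w$ by
$1+\eta$ as well. For small $\eta$, the claim follows from the continuity of $\Lambda$.
\fin

\begin{thebibliography}{99}
\bibitem{AMS} A.~Altarovici, J.~Muhle-Karbe and H.~M.~Soner, Asymptotics for fixed transaction costs, Finance Stoch.\ 19 (2015), 363--414.
\bibitem{BW} M.~Brod\'en and M.~Wiktorsson, Hedging errors induced by discrete trading under an adaptive trading strategy, arXiv:1004.4526.
\bibitem{CRT} J.~Cai, M.~Rosenbaum and P.~Tankov, Asymptotic lower bounds for optimal tracking: a linear programming approach, Ann.\ Appl.\ Probab.\ 27 (2017), 2455--2514.
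\bibitem{F11} M.~Fukasawa, Discretization error of stochastic integrals, Ann.\ Appl.\ Probab.\ 21 (2011), 1436--1465. Theorem numbers refer to arXiv:1004.2107.
\bibitem{F14} M.~Fukasawa, Efficient discretization of stochastic integrals, Finance Stoch.\ 18 (2014), 175--208.
\bibitem{GL} E.~Gobet and N.~Landon, Almost sure optimal hedging strategy, Ann.\ Appl.\ Probab.\ 24 (2014), 1652--1690.
\bibitem{GS1} E.~Gobet and U.~Stazhynski, Optimal discretization of stochastic integrals driven by general Brownian semimartingale, Ann.\ Inst.\ Henri Poincar\'e Probab.\ Stat.\ 54 (2018), 1556--1582.
\bibitem{GS2} E.~Gobet and U.~Stazhynski, Central limit theorem for discretization errors based on stopping time sampling, preprint (2018).
\bibitem{Hi} M.~Hirokane, Asymptotic error distributions for Euler--Maruyama schemes with additive semimartingale noise, arXiv:2610.20225.
\bibitem{JP} J.~Jacod and P.~Protter, Asymptotic error distributions for the Euler method for stochastic differential equations, Ann.\ Probab.\ 26 (1998), 267--307.
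\bibitem{JS} J.~Jacod and A.~N.~Shiryaev, Limit Theorems for Stochastic Processes, 2nd ed., Springer, 2003.
\bibitem{Ka} R.~L.~Karandikar, On pathwise stochastic integration, Stochastic Process.\ Appl.\ 57 (1995), 11--18.
\bibitem{LR} C.~Lindberg and H.~Rootz\'en, Error distributions for random grid approximations of multidimensional stochastic integrals, Ann.\ Appl.\ Probab.\ 23 (2013), 834--857.
\bibitem{Ro} H.~Rootz\'en, Limit distributions for the error in approximations of stochastic integrals, Ann.\ Probab.\ 8 (1980), 241--251.
\bibitem{RT} M.~Rosenbaum and P.~Tankov, Asymptotically optimal discretization of hedging strategies with jumps, Ann.\ Appl.\ Probab.\ 24 (2014), 1002--1048.
\bibitem{TV} P.~Tankov and E.~Voltchkova, Asymptotic analysis of hedging errors in models with jumps, Stochastic Process.\ Appl.\ 119 (2009), 2004--2027.
\end{thebibliography}
\end{document}
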